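\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\EDD}{EDD}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

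\title{Euclidean Distance Degree and discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 14C17, 90C26}
\keywords{Euclidean Distance Degree, mixed volume, discriminants}

\begin{document}

\begin{abstract}
The Euclidean Distance Degree of a sparse hypersurface or complete intersection whose supports contain the origin is bounded by a mixed volume, with equality for general coefficients. We treat arbitrary coefficients. Equality holds if and only if an explicit product of discriminants is nonzero, and then every data point has the full number of critical points, counted with multiplicity. When the product vanishes, we determine how many critical points are lost. We show that without the origin the exceptional coefficients need not form a hypersurface, and we compute the product for a rectangular parallelepiped.
\end{abstract}
\maketitle

\section{Introduction}

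Let $X\subset\CC^n$ be the zero set of polynomials $f=(f_1,\dotsc,f_k)$, and let $u$ be a data point. The algebraic approach to finding the real point of $X$ nearest to $u$ is to compute all complex critical points of the squared distance from $u$ on $X$. To do so, one forms the \emph{Lagrangian}
\[
 \Phi_{f,u}(x,\lambda)\ :=\ \tfrac12\sum_{i=1}^n x_i^2-u\cdot x+\sum_{j=1}^k\lambda_jf_j(x)
\]
and solves the \emph{Lagrange multiplier equations}
\begin{equation}\label{Eq:Lagrange}
 \calL_{f,u}(x,\lambda)\ :=\ \nabla\Phi_{f,u}\ =\
 \begin{bmatrix} x-u+\sum_j\lambda_j\nabla f_j(x)\\ f(x)\end{bmatrix}\ =\ 0\,.
\end{equation}
Write $J(x)$ for the $k\times n$ Jacobian matrix of $f$. We call $X$ \emph{smooth} if $J$ has rank $k$ everywhere on $X$, and we call a solution of~\eqref{Eq:Lagrange} \emph{regular} if $J(x)$ has rank $k$. Any other solution lies on a line of solutions. The pairs $(x,\lambda)$ with $x\in X$ and $J(x)$ of rank $k$ form a manifold of dimension $n$, on which~\eqref{Eq:Lagrange} determines $u$. So for general $u$ the regular solutions are finite in number and simple. Their number is the \emph{Euclidean Distance Degree} $\EDD(f)$. For a reduced complete intersection this is the invariant introduced in~\cite{DHOST}.

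Breiding, Sottile, and Woodcock~\cite[Theorem~1]{BSW} studied a hypersurface whose support contains the origin. They proved that $\EDD(f)$ is at most the mixed volume of the Newton polytopes of~\eqref{Eq:Lagrange}, and that equality holds on some dense open set of coefficients. (Their multiplier is the reciprocal of ours. This does not change the mixed volume, nor the count when $X$ is smooth.) Their theorem was extended to complete intersections by Nguyen and Pham~\cite{NP}, and to other objective functions by Lindberg, Monin, and Rose~\cite{LMR}. Selyanin~\cite{Sel25,Sel26} expressed the count as a Newton number in the sense of Kouchnirenko~\cite{Kou} and, building on work of Esterov~\cite{Est24}, gave a formula for arbitrary supports.

These formulas all require general, or at least nondegenerate, coefficients. Some condition is needed. The conic $c_0+c_1x_1^2+c_2x_2^2=0$ has Euclidean Distance Degree four in general, but a circle has only two.

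In this paper the coefficients are arbitrary. Theorem~\ref{Th:main} identifies the largest set on which the conclusion of~\cite{BSW} and~\cite{NP} holds. It is the complement of a hypersurface, and we give the equation of this hypersurface in factored form. On that set the data point need not be general either. Theorem~\ref{Th:every} computes $\EDD(f)$ for all remaining $f$. Theorem~\ref{Th:origin} shows that the natural extension of Theorem~\ref{Th:main} to arbitrary supports is false, already for hypersurfaces.

For a fixed polynomial system, Bernstein~\cite{Ber} characterized equality in the mixed volume bound by the insolubility of all facial systems. Mondal~\cite{Mondal} gave criteria of that kind for affine root counts and for Milnor numbers. Applied to~\eqref{Eq:Lagrange}, such a criterion is a list of overdetermined systems depending on $f$ and $u$. Our task is to eliminate the variables and the data from this list and to see which conditions survive. The model for the answer is the principal determinant of Gelfand, Kapranov, and Zelevinsky~\cite{GKZ}, which detects a change in the Euler characteristic of a hypersurface in a torus~\cite{Est13} and a drop in the maximum likelihood degree of a toric variety~\cite{ML}. Topological formulas for a different defect, between a general metric and the standard one on a fixed projective variety, are given in~\cite{MRW}.

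The proofs rest on one identity: the resultant of the Lagrangian and its partial derivatives is an alternating product of principal determinants (Theorem~\ref{Th:resultant}).

\section{Statement of main results}

Fix finite sets $\calA_1,\dotsc,\calA_k\subset\NN^n$, each containing $0$. Let $\CC^\calA$ be the space of all $f$ such that the support of $f_j$ is contained in $\calA_j$. Any coefficient is allowed to vanish, so every system lies in such a space. Let $\nu$ be the mixed volume of the Newton polytopes of~\eqref{Eq:Lagrange} for general $f\in\CC^\calA$ and $u$. We assume that $\nu>0$. For a hypersurface this excludes only $\calA_1=\{0\}$.

Set $d:=n+k$ and $z:=(x,\lambda)$. For a constant $c$, the polynomial $c+\Phi_{f,u}$ has its exponents in
\begin{equation}\label{Eq:B}
 \calB\ :=\ \{0,\be_i,2\be_i\mid 1\le i\le n\}\ \cup\ \bigcup_{j=1}^k(\calA_j+\be_{n+j})\ \subset\ \NN^d\,.
\end{equation}
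This set contains $0$ and all the unit vectors $\be_1,\dotsc,\be_d$. A \emph{face} $\Gamma$ of $\calB$ is its intersection with a nonempty face of $\conv(\calB)$. The face is \emph{outer} if $0\notin\Gamma$. For $I\subset[d]:=\{1,\dotsc,d\}$ we have the face $\calB_I:=\calB\cap\RR^I$.

Let $V$ be the space of polynomials $\Phi=\sum_{b\in\calB}c_bz^b$, and put $\Phi_\Gamma:=\sum_{b\in\Gamma}c_bz^b$. Let $\nabla_\Gamma\subset V$ be the closure of the set of $\Phi$ for which $\Phi_\Gamma$ has a singular zero in $(\CC^\times)^d$. The \emph{discriminant} $\Delta_\Gamma$ is the irreducible equation of $\nabla_\Gamma$ if this is a hypersurface, and is $1$ otherwise. The discriminant of a vertex is its coefficient.

Suppose that $\Gamma\subsetneq\calB_I$, and let $\pi$ be the quotient of $\RR^I$ by the span of $\Gamma-\Gamma$. Define
\[
 \mult(\Gamma,\calB_I)\ :=\ [\ZZ^I\cap\ker\pi:\ZZ(\Gamma-\Gamma)]\cdot
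 \bigl(\Vol\pi(\calB_I)-\Vol\pi(\calB_I\smallsetminus\Gamma)\bigr)\,.
\]
Here $\Vol$ is the volume of the convex hull, normalized so that a unimodular simplex of $\pi(\ZZ^I)$ has volume one. Set $\mult(\calB_I,\calB_I):=1$. Finally, define
\begin{equation}\label{Eq:D}
 m_\Gamma:=\sum_{I\,:\,\Gamma\subset\RR^I}(-1)^{d-|I|}\mult(\Gamma,\calB_I)\,,\qquad
 D:=\prod_{\Gamma\text{ outer}}\Delta_\Gamma^{m_\Gamma}\,,\qquad
 R:=\prod_{\text{all }\Gamma}\Delta_\Gamma^{m_\Gamma}\,.
\end{equation}
We will see that $m_\Gamma\ge0$ whenever $\Delta_\Gamma\neq1$. For $i\le n$, the point $\be_i$ is the midpoint of $0$ and $2\be_i$, so it lies on no outer face. Hence the value of $D$ at $c+\Phi_{f,u}$ depends only on $f$. We denote it by $D(f)$ and call it the \emph{ED determinant}. It is a nonzero polynomial on $\CC^\calA$.

Our first main result is proved in Section~\ref{S:infinity}.

\begin{theorem}\label{Th:main}
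For every $f\in\CC^\calA$ we have $\EDD(f)\le\nu$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\EDD(f)=\nu$.
\item[(b)] $D(f)\ne0$.
\item[(c)] For some $u\in\CC^n$, the isolated solutions of $\calL_{f,u}=0$ have total multiplicity $\nu$.
\item[(d)] For every $u\in\CC^n$, all solutions of $\calL_{f,u}=0$ are isolated, and they have total multiplicity $\nu$.
\end{enumerate}
\end{theorem}

Thus a single equation describes all exceptional coefficients. The locus $\nabla_\Gamma$ imposes no condition of its own if it has codimension at least two, or if $m_\Gamma=0$.

To describe what happens when $D(f)=0$, expand $R$ in an indeterminate direction $g\in\CC^\calA$:
\begin{equation}\label{Eq:expand}
 R(c+\Phi_{f+\varepsilon g,u})\ =\ \varepsilon^{\ord(f)}\,p(g;c,u)+\text{higher powers of }\varepsilon\,,\qquad p\neq0\,.
\end{equation}
So $\ord(f)$ is the sum of the orders of vanishing of the $\Delta_\Gamma$ at $f$, for general $c$ and $u$, weighted by the $m_\Gamma$. Let $p_f(c,u)$ be the greatest common divisor of the coefficients of $p$, viewed as a polynomial in $g$. A \emph{degenerate point} of $f$ is a projective point $[z^b]_{b\in\Gamma}$, where $\Gamma$ is an outer face and $z\in(\CC^\times)^d$ is a singular zero of $(\Phi_{f,u})_\Gamma$. These points do not depend on $u$.

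\begin{theorem}\label{Th:every}
Let $f\in\CC^\calA$ be arbitrary.
\begin{enumerate}
\item $\EDD(f)$ is the number of simple roots $c$ of $p_f(c,u)$ for general $u$.
\item $\EDD(f)\ge\nu-2\ord(f)$. If $X$ is smooth, then $\EDD(f)\ge\nu-\ord(f)$.
\item Suppose that $f$ has finitely many degenerate points, and that $X$ is smooth or is a hypersurface with isolated singularities. Then
\[
 \EDD(f)\ =\ \nu-\ord(f)-\sum_{q\in\operatorname{Sing}X}\mu'(q)\,,
\]
where $\mu'(q)$ is the Milnor number at $q$ of $f$ restricted to a general sphere through $q$.
\end{enumerate}
\end{theorem}

Part (1) combines the idea of the ED polynomial~\cite{OS} with a perturbation in the style of Canny~\cite{Canny}; see~\cite{BB} for related degenerations of discriminants. Part (3) is a sparse counterpart of the Pl\"ucker--Teissier formula~\cite{Piene}. It gives the exponents in~\eqref{Eq:D} a meaning.

\begin{corollary}\label{C:wall}
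Let $\Gamma$ be an outer face, and let $f$ be a general point of a component of the hypersurface $\Delta_\Gamma=0$ in $\CC^\calA$. If $X$ is smooth, then $\EDD(f)=\nu-m_\Gamma$. Smoothness is automatic when $\Gamma$ contains none of $\be_{n+1},\dotsc,\be_d$.
\end{corollary}

One might hope that for any support, with or without the origin, some polynomial plays the role of $D$. This fails.

\begin{theorem}\label{Th:origin}
For each $r\ge2$ there are a finite set $\calA\subset\NN^{2r+3}\smallsetminus\{0\}$ and a polynomial $f^*\in\CC^\calA$ with the following property. Near $f^*$, the polynomials in $\CC^\calA$ whose Euclidean Distance Degree is below the general value form a nonempty smooth subvariety of codimension $r$.
\end{theorem}

For such supports, Theorem~\ref{Th:every}(1) still computes $\EDD(f)$ once we adjoin the origin. We do not have a combinatorial description of the components of the exceptional set.

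Lastly, let $k=1$ and let $\calA_1$ be the set of lattice points in $[0,a_1]\times\dotsb\times[0,a_n]$, where the $a_i$ are positive integers. By~\cite[Theorem~2]{BSW}, $\nu=\sum_{j=1}^nj!\,e_j(a)$, with $e_j$ the elementary symmetric polynomials. For $K\subset[n]$, let $f_K$ be the coefficient of $\prod_{i\in K}x_i^{a_i}$ in $f$. It is a polynomial in the other variables, supported on a smaller parallelepiped. Let $\Delta(f_K)$ be its discriminant with respect to that support.

\begin{theorem}\label{Th:box}
For the rectangular parallelepiped we have, up to a nonzero constant,
\[
 D(f)\ =\ \Delta(f)\prod_{\emptyset\ne K\subset[n]}\Delta(f_K)^{3^{|K|-1}}\,.
\]
\end{theorem}

Only $2^n$ of the $3^n$ faces of the parallelepiped occur, so Newton nondegeneracy is far from necessary. For $a=(1,1,1)$ we have $\nu=15$, and Corollary~\ref{C:wall} says that deleting the monomial $x_1x_2x_3$ costs nine critical points. The remaining six are as many as for a general quadric surface.

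\begin{remark}[Other metrics]
Replace $\sum x_i^2$ by any quadratic form, adjoin the points $\be_i+\be_j$ $(i,j\le n)$ to $\calB$, and compute $\nu$ for a general form. The bound and the equivalences of Theorem~\ref{Th:main} then hold with the same proof, and $D$ becomes a polynomial in the coefficients of both $f$ and the form.\hfill$\diamond$
\end{remark}

\subsection{Outline}
Section~\ref{S:comp} records consequences for numerical computation. In Section~\ref{S:infinity} we deduce Theorem~\ref{Th:main} from the resultant identity and work out an example. The identity is proved in Section~\ref{S:resultant}. Sections~\ref{S:lost}, \ref{S:origin}, and~\ref{S:box} contain the proofs of Theorems~\ref{Th:every}, \ref{Th:origin}, and~\ref{Th:box}.

\section{Implications for computation}\label{S:comp}

\subsection{Homotopy continuation}
The polyhedral homotopy for the supports of~\eqref{Eq:Lagrange} tracks $\nu$ paths. It is shown in~\cite[Section~3]{BSW} that no path is wasted for a general hypersurface and general data. By Theorem~\ref{Th:main}, for any given $u$ the number of paths equals the number of isolated solutions, with multiplicity, exactly when $D(f)\neq0$. In that case the solution set is proper over the space of data points (Lemma~\ref{L:count} below). So no path diverges in a homotopy that moves $u$, whatever the target.

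\subsection{Certification}
The implication from (c) to (b) avoids the evaluation of discriminants. Suppose that $\nu$ distinct isolated solutions have been certified for one data point. This proves that $\EDD(f)=\nu$ and that every data point has finitely many critical points. It also proves that $X$ is smooth, since a singular point $q$ gives a line of solutions for $u=q$. Conversely, if some data point has infinitely many critical points, as in the examples studied in~\cite{RH}, then $\EDD(f)<\nu$.

\section{Solutions at infinity}\label{S:infinity}

Up to and including Proposition~\ref{P:criterion}, and in Section~\ref{S:resultant}, $\calB\subset\NN^d$ may be any finite set that contains $0$ and the unit vectors. Put $\calB^i:=\{b\in\calB\mid b_i>0\}$, and assume that
\[
 \nu\ :=\ \MV(\conv\calB^1,\dotsc,\conv\calB^d)\ >\ 0\,.
\]
This agrees with our earlier definition, as $\calB^i-\be_i$ is the support of $\partial_i\Phi$ for general $\Phi\in V$.

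Let $Y\subset\PP^\calB$ be the closure of $\CC^d$ embedded by the monomials $z^b$. It is the union of torus orbits $O_\Gamma$, one for each face, and $Y\smallsetminus\CC^d$ consists of the orbits of the outer faces. Elements of $V$ are linear forms on $\PP^\calB$, and $\nabla_\Gamma$ is the cone over the dual variety of $\overline{O_\Gamma}$. By biduality~\cite[Ch.~1]{GKZ}, the $\nabla_\Gamma$ are distinct, proper, irreducible subvarieties of $V$. Moreover, if $\nabla_\Gamma$ is a hypersurface, then its general member is tangent to $O_\Gamma$ at exactly one point. As for Lagrangians, we call the points where $\Phi$ is tangent to the orbit of an outer face its degenerate points.

We also need a finer compactification. Let $M$ be the normal projective toric variety of the polytope $\conv\calB+\sum_i\conv\calB^i$. On $M$ the monomials of $\calB$ generate a line bundle $L$ and define a morphism $\rho\colon M\to Y$. The monomials of $\calB^i$ generate a line bundle $L_i$. Each $\Phi\in V$ gives sections
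\[
 s_0:=\Phi\ \text{ of }L\qquad\text{and}\qquad s_i:=z_i\partial_i\Phi\ \text{ of }L_i\quad(1\le i\le d)\,.
\]
The positive orthant is the inner normal cone of $\conv\calB$ at $0$, and it lies in the normal cone of $\conv\calB^i$ at $\be_i$. It is therefore a cone of the fan of $M$. Its chart is $\rho^{-1}(\CC^d)\simeq\CC^d$. There $L$ and $L_i$ are trivialized by $1$ and $z_i$, so that $s_0,\dotsc,s_d$ become $\Phi,\partial_1\Phi,\dotsc,\partial_d\Phi$. We say that the other points of $M$ are \emph{at infinity}.

We recall resultants in the form used in~\cite{DS}. Let $N$ be an irreducible projective variety of dimension $e$. Let $U_0,\dotsc,U_e$ be finite-dimensional spaces of sections that generate line bundles on $N$, such that general members of $U_1,\dotsc,U_e$ have a common zero. Put $U:=\prod_iU_i$. The universal zero scheme $\Omega\subset U\times N$ is a vector bundle over $N$ of dimension $\dim U-1$, and its projection $\pr$ to $U$ is generically finite. The \emph{resultant} $\Res$ is an equation of the divisor $\pr_*[\Omega]$. It vanishes exactly at the tuples with a common zero.

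\begin{proposition}\label{P:push}
Let $\iota\colon T\to U$ be a morphism from a smooth variety with $\Res\circ\,\iota\not\equiv0$, and let $G_0,\dotsc,G_e$ be the zero divisors of the induced sections on $T\times N$. Then $\pr_*(G_0\dotsb G_e)=\dv(\Res\circ\,\iota)$.
\end{proposition}

Here and below, a product of divisors is a cycle class on the intersection of their supports~\cite[Ch.~2]{Fulton}. For $T=U$ the proposition is the definition. The general case follows because refined Gysin pullback commutes with such products and with proper pushforward~\cite[Theorems~6.2 and~6.4, Section~6.6]{Fulton}. It holds over any algebraically closed field of characteristic zero.

The next theorem is proved in Section~\ref{S:resultant}. In it we take $N=M$, with the spaces spanned by the monomials of $\calB,\calB^1,\dotsc,\calB^d$.

\begin{theorem}\label{Th:resultant}
Up to a nonzero constant, $R(\Phi)=\Res(s_0,\dotsc,s_d)$. In particular, $m_\Gamma\ge0$ when $\Delta_\Gamma\ne1$, and $R(\Phi)=0$ if and only if $s_0,\dotsc,s_d$ have a common zero in $M$.
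\end{theorem}

Let $H\subset V$ be the closed set of those $\Phi$ for which $s_1,\dotsc,s_d$ have a common zero at infinity. Suppose that such a zero lies over $[z^b]_{b\in\Gamma}\in O_\Gamma$. Then $z_i\partial_i\Phi_\Gamma(z)=0$ for all $i$. As $\Gamma$ is outer, some linear function $w$ takes a constant value $h\ne0$ on $\Gamma$, and so $h\Phi_\Gamma(z)=\sum_iw_iz_i\partial_i\Phi_\Gamma(z)=0$. We conclude that
\begin{equation}\label{Eq:Euler}
 \text{\emph{a common zero of $s_1,\dotsc,s_d$ at infinity is a zero of $s_0$ over a degenerate point.}}
\end{equation}
In particular, $H$ lies in the union of the $\nabla_\Gamma$ over the outer faces, so $H\neq V$.

Write $\mu(\Phi)$ for the total multiplicity of the isolated critical points of $\Phi$ in $\CC^d$. The following lemma is an affine form of Bernstein's criterion.

\begin{lemma}\label{L:count}
If $\Phi\in H$, then $\mu(\Phi)<\nu$. If $\Phi\notin H$, then all critical points of $\Phi$ are isolated and $\mu(\Phi)=\nu$. The variety $W:=\{(\Phi,z)\in V\times\CC^d\mid\nabla\Phi(z)=0\}$ is finite over $V\smallsetminus H$.
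\end{lemma}

\begin{proof}
Let $U'$ be the space of all systems with supports in $\calB^1,\dotsc,\calB^d$. By Bernstein's Theorem~\cite{Ber}, the systems in a dense open subset $U^\circ\subset U'$ have exactly $\nu$ zeros in $M$, all simple and in the torus. The universal zero scheme in $U'\times M$ is a vector bundle over $M$, so its part over $U^\circ$ is dense.

If $\Phi\in H$, there are therefore systems in $U^\circ$ that converge to $(s_1,\dotsc,s_d)$ and have a zero converging to a point at infinity. By conservation of number, they have $\mu(\Phi)$ further zeros near the isolated critical points of $\Phi$. Thus $\mu(\Phi)<\nu$.

Over $V\smallsetminus H$, the variety $W$ is closed in $(V\smallsetminus H)\times M$. It is then proper and affine over $V\smallsetminus H$, hence finite. If $\Phi\notin H$, compactness of $M$ forces all zeros of nearby systems to lie near the critical points of $\Phi$. Thus $\mu(\Phi)=\nu$.
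\end{proof}

\begin{proposition}\label{P:criterion}
The set $H$ is the zero set of $D$.
\end{proposition}

\begin{proof}
We first show that $H$ has pure codimension one, by the argument Jelonek~\cite{Jelonek} used for the set where a polynomial map is not proper. Solving $\nabla\Phi(z)=0$ for the linear coefficients of $\Phi$ shows that $W$ is an affine space of dimension $\dim V$. By Lemma~\ref{L:count}, the extension $\CC(W)/\CC(V)$ has degree $\nu$. Let $H'$ be the union of the polar divisors of the coefficients of the characteristic polynomials of $z_1,\dotsc,z_d$ in this extension. The $z_i$ are integral over $V\smallsetminus H$ and $V$ is normal, so $H'\subset H$. Conversely, $W$ is finite over $V\smallsetminus H'$. A finite map between smooth varieties of the same dimension is flat, so $\mu(\Phi)=\nu$ for $\Phi\notin H'$. Hence $H=H'$.

By~\eqref{Eq:Euler}, every component of $H$ is now a hypersurface $\Delta_\Gamma=0$ with $\Gamma$ outer. By~\eqref{Eq:Euler} and Theorem~\ref{Th:resultant}, $R$ vanishes on this component. So $m_\Gamma>0$, and $D$ vanishes on $H$.

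Suppose next that $D(\Phi)=0$. Since $D$ divides $R$ and does not involve the constant term, $R(c+\Phi)=0$ for all $c\in\CC$. Choose $c$ so that $-c$ is not one of the finitely many critical values of $\Phi$ on $\CC^d$. The common zero given by Theorem~\ref{Th:resultant} must then be at infinity, so $\Phi\in H$.
\end{proof}

We return to the set~\eqref{Eq:B}. The polynomials $c+\Phi_{f,u}$ form the affine subspace $V^\circ\subset V$ on which each $x_i^2$ has coefficient $\frac12$. Rescaling the variables $x_i$ gives an \'etale map
\begin{equation}\label{Eq:scale}
 (\CC^\times)^n\times V^\circ\ \longrightarrow\ V\,,
\end{equation}
and each $\nabla_\Gamma$ is invariant under rescaling. Hence $\nabla_\Gamma\cap V^\circ$, if nonempty, has the same codimension as $\nabla_\Gamma$. Also, the restrictions of the $\Delta_\Gamma$ to $V^\circ$ are nonzero, squarefree, and pairwise coprime. In particular, $D$ and $R$ do not vanish identically on $V^\circ$.

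\begin{proof}[Proof of Theorem~\ref{Th:main}]
By Lemma~\ref{L:count} and Proposition~\ref{P:criterion}, for every $u$ we have $\mu(\Phi_{f,u})\le\nu$. Equality holds if and only if $D(f)\ne0$, and then all solutions are isolated. As $D(f)$ does not depend on $u$, conditions (b), (c), and (d) are equivalent. Finally, $\EDD(f)=\mu(\Phi_{f,u})$ for general $u$.
\end{proof}

\subsection{An example}
Let $f=c_0+c_1x_1^2+c_2x_2^2$. Here $\conv\calB$ is a triangular prism and $\nu=4$. Four outer faces have a discriminant that is not constant on $V^\circ$. The vertex corresponding to $\lambda$ has exponent $4-2-2+1=1$. The vertices corresponding to $\lambda x_1^2$ and $\lambda x_2^2$ have exponent $4-2=2$. The rectangle with monomials $x_1^2,x_2^2,\lambda x_1^2,\lambda x_2^2$ has lattice index $2$ and volume difference $1$, so its exponent is $2$. Up to a constant,
\[
 D(f)\ =\ c_0\,c_1^2\,c_2^2\,(c_1-c_2)^2\,.
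\]
The last three factors describe pairs of parallel lines and circles. These have Euclidean Distance Degree $4-2$, as in Corollary~\ref{C:wall}. The first factor describes two crossing lines, where $\ord(f)=\mu'=1$ and Theorem~\ref{Th:every}(3) gives $4-1-1$. Both bounds in Theorem~\ref{Th:every}(2) are therefore attained.\hfill$\diamond$

\section{The resultant is a product of discriminants}\label{S:resultant}

For $I\subset[d]$, let $Y_I\subset Y$ be the closure of $\CC^I$, which is the toric variety of the face $\calB_I$. The \emph{principal determinant} $E_I(\Phi)$ is the resultant on $Y_I$ of the linear forms $\Phi$ and $z_i\partial_i\Phi$ for $i\in I$. As $\calB_I$ affinely generates $\ZZ^I$, the theorem of Gelfand, Kapranov, and Zelevinsky~\cite[Theorems~10.1.2 and~5.3.16]{GKZ} states that, up to a nonzero constant,
\[
 E_I\ =\ \prod_{\Gamma\subset\calB_I}\Delta_\Gamma^{\mult(\Gamma,\calB_I)}\,.
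\]
By~\eqref{Eq:D}, this gives
\begin{equation}\label{Eq:alternating}
 \dv R\ =\ \sum_{I\subset[d]}(-1)^{d-|I|}\dv E_I\,.
\end{equation}
So Theorem~\ref{Th:resultant} is an analog for resultants of Kouchnirenko's alternating sum of volumes.

\begin{proof}[Proof of Theorem~\ref{Th:resultant}]
The inclusion $\calB^i\subset\calB$ gives a map $L_i\to L$, which vanishes on an effective Cartier divisor $Z_i\subset M$. The support of $Z_i$ is the set where the sections $z^b$ of $L$ vanish for all $b\in\calB^i$. This is $\rho^{-1}(Y_{[d]\smallsetminus\{i\}})$. On $\CC^d$, the divisor $Z_i$ has the equation $z_i=0$.

The class $\prod_{i\notin I}Z_i$ has dimension $|I|$ and is supported on $\rho^{-1}(Y_I)$. Its pushforward is thus a multiple of $[Y_I]$. Restricting to $\CC^d$ shows that the multiple is one:
\begin{equation}\label{Eq:Z}
 \rho_*\Bigl(\prod_{i\notin I}Z_i\Bigr)\ =\ [Y_I]\,.
\end{equation}

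We now work on $V\times M$. Let $G_0$ be the zero divisor of $s_0$ and let $S_i$ be that of $s_i$. Then $G_i:=S_i+Z_i$ is the zero divisor of $z_i\partial_i\Phi$ as a section of $L$. Thus $G_0,\dotsc,G_d$ are pulled back from $V\times Y$, and their intersection projects onto the hypersurface $\mathcal E:=\{E_{[d]}=0\}$ of $V$. The supports of $S_i$ and $Z_i$ lie in that of $G_i$. In particular, $\Res(s_0,\dotsc,s_d)$ does not vanish outside $\mathcal E$. By multilinearity,
\[
 G_0\,S_1\dotsb S_d\ =\ \sum_{I\subset[d]}(-1)^{d-|I|}\;G_0\prod_{i\in I}G_i\prod_{i\notin I}Z_i
\]
as classes of dimension $\dim V-1$ on $G_0\cap\dotsb\cap G_d$.

Push this equality forward to $\mathcal E$. The top-dimensional Chow group of $\mathcal E$ is free on its components, so we obtain an equality of divisors on $V$. By Proposition~\ref{P:push}, the left side gives the divisor of $\Res(s_0,\dotsc,s_d)$. By the projection formula and~\eqref{Eq:Z}, the product indexed by $I$ maps to the product on $V\times Y_I$ of the divisors of $\Phi$ and of $z_i\partial_i\Phi$ for $i\in I$. By Proposition~\ref{P:push} again, it gives $\dv E_I$. Comparison with~\eqref{Eq:alternating} completes the proof.
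\end{proof}

\section{Counting the lost solutions}\label{S:lost}

We prove Theorem~\ref{Th:every} by following the $\nu$ solutions for $f+\varepsilon g$ as $\varepsilon\to0$. Section~\ref{SS:branches} sets this up, and Section~\ref{SS:order} measures the contribution of each solution to $\ord(f)$.

\subsection{Branches}\label{SS:branches}
Regard $u_1,\dotsc,u_n$ as indeterminates, and let $\KK$ be the algebraic closure of $\CC(u)$. The derivations $\partial/\partial u_i$ extend to $\KK$. They act coefficientwise on the field of Puiseux series in $\varepsilon$ over $\KK$, whose valuation we denote by $\val$. The valuation of a vector is the least valuation of its entries.

Over $\KK$, the system $\calL_{f,u}=0$ has $\EDD(f)$ regular solutions, all simple. For any solution $(x_0,\lambda_0)\in\KK^d$, the chain rule shows that the critical value $\varphi_0:=\Phi_{f,u}(x_0,\lambda_0)$ satisfies $\nabla_u\varphi_0=-x_0$. Let $\Sigma\subset\KK$ be the finite set consisting of the critical values of $\Phi_{f,u}$ and the negatives of the roots of $p_f$. Choose $g\in\CC^\calA$ with the following properties.
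\begin{enumerate}
\item[(G1)] $D(f+\varepsilon g)\not\equiv0$ and $p(g;c,u)\not\equiv0$.
\item[(G2)] The polynomial $p(g;c,u)/p_f(c,u)$ does not vanish at $c=-\varphi_0$ for any $\varphi_0\in\Sigma$.
\item[(G3)] If $\varphi_0\in\Sigma$, $x_0=-\nabla_u\varphi_0$, and $J(x_0)$ has rank less than $k$, then $g(x_0)$ is not in the image of $J(x_0)$.
\end{enumerate}
A general $g$ will do. Indeed, if (G2) failed at $\varphi_0$ for every $g$, then the minimal polynomial of $-\varphi_0$ would divide all coefficients of $p/p_f$, contrary to the definition of $p_f$. Condition (G3) holds generally because the constant terms of $g$ are free.

By (G1) and Theorem~\ref{Th:main}, the system $\calL_{f+\varepsilon g,u}=0$ has $\nu$ solutions $z=(x,\lambda)$ in Puiseux series. They are simple, and there is none at infinity. We call them \emph{branches}. By the chain rule, the critical value $\varphi:=\Phi_{f+\varepsilon g,u}(z)$ of a branch satisfies
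\begin{equation}\label{Eq:envelope}
 \nabla_u\varphi\ =\ -x\qquad\text{and}\qquad\frac{\partial\varphi}{\partial\varepsilon}\ =\ \lambda\cdot g(x)\,.
\end{equation}
A branch is \emph{unbounded} if $\val\varphi<0$. Otherwise it is \emph{bounded}, and $\varphi$ has a limit $\varphi_0\in\KK$. By~\eqref{Eq:envelope}, $x$ then has the limit $x_0=-\nabla_u\varphi_0$, and $f(x_0)=0$. A bounded branch is \emph{regular} if $J(x_0)$ has rank $k$, and \emph{singular} otherwise.

On a regular branch, equation~\eqref{Eq:Lagrange} shows that $\lambda$ also has a limit, determined by $x_0$. So the branch converges to a regular solution. By Hensel's Lemma, each regular solution is the limit of exactly one branch. Hence there are $\EDD(f)$ regular branches, and none of them shares its value $\varphi_0$ with another bounded branch.

\begin{lemma}\label{L:half}
A bounded branch with $\varphi_0\in\Sigma$ and $\val(x-x_0)>\frac12$ is regular.
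\end{lemma}

\begin{proof}
Up to terms of valuation greater than one, $f(x)+\varepsilon g(x)$ equals $J(x_0)(x-x_0)+\varepsilon g(x_0)$. As it vanishes, the coefficient of $\varepsilon$ shows that $g(x_0)$ is in the image of $J(x_0)$. Now apply (G3).
\end{proof}

\subsection{The order of the resultant}\label{SS:order}
For a branch $z$, define
\[
 \gamma(z)\ :=\ \min\{0,\val\varphi\}-\min_{b\in\calB}\val z^b\,.
\]
This is zero on regular branches.

\begin{lemma}\label{L:sum}
We have $\ord(f)\ge\sum_z\gamma(z)$. Equality holds if $f$ has finitely many degenerate points and $\calL_{f,u}=0$ has finitely many solutions over $\KK$.
\end{lemma}

\begin{proof}
Fix a general $c\in\KK$. Let $T$ be a Zariski neighborhood of $0$ in the $\varepsilon$-line over $\KK$, and consider the sections $s_i$ of $c+\Phi_{f+\varepsilon g,u}$ on $T\times M$. Use the notation of Section~\ref{S:resultant} for their divisors. By Proposition~\ref{P:push} and Theorem~\ref{Th:resultant}, $\ord(f)$ is the degree of the part of $G_0S_1\dotsb S_d$ over $\varepsilon=0$.

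The $L_i$ are globally generated, so $S_1\dotsb S_d$ is represented by a nonnegative one-cycle on $S_1\cap\dotsb\cap S_d$ \cite[Theorem~12.1(a)]{Fulton}. After shrinking $T$, this cycle is $C+C'$, where $C$ is the reduced curve parametrized by the branches and $C'$ is a nonnegative cycle in the fiber $\varepsilon=0$. Near the limit of a branch in $M$, the bundle $L$ is generated by a monomial $z^b$ of least valuation. So $s_0$ has valuation $\val(c+\varphi)-\min_b\val z^b=\gamma(z)$ along the branch. Therefore
\[
 \ord(f)\ =\ \sum_z\gamma(z)+\deg(L|_{C'})\,.
\]
The last term is nonnegative. Under the stated finiteness assumptions, $\rho$ maps the support of $C'$ to a finite set by~\eqref{Eq:Euler}, and the last term is zero.
\end{proof}

\begin{lemma}\label{L:gamma}
We have $\gamma(z)\ge1$ on unbounded branches and $\gamma(z)\ge\frac12$ on singular branches.
\end{lemma}

\begin{proof}
The polynomial $\lambda\cdot g(x)$ lies in $V$, so
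\begin{equation}\label{Eq:val}
 \val(\lambda\cdot g(x))\ \ge\ \min_{b\in\calB}\val z^b\,.
\end{equation}
On an unbounded branch the left side is $\val\varphi-1$ by~\eqref{Eq:envelope}, which gives $\gamma(z)\ge1$.

Now take a bounded branch with $\gamma:=\gamma(z)<\frac12$. We show that it is regular. Each $\lambda_j$ is one of the monomials $z^b$, so $\val\lambda\ge-\gamma$. By~\eqref{Eq:envelope} and~\eqref{Eq:val}, we have $\val(\varphi-\varphi_0)\ge1-\gamma$, and then $\val(x-x_0)\ge1-\gamma>\frac12$. The vector
\[
 u-x\ =\ \sum_j\lambda_j\nabla(f_j+\varepsilon g_j)(x)
\]
therefore differs from $\sum_j\lambda_j\nabla f_j(x_0)$ by terms of valuation at least $1-2\gamma>0$. If $\lambda_0$ is the coefficient of $\varepsilon^0$ in $\lambda$, it follows that $(x_0,\lambda_0)$ solves $\calL_{f,u}=0$. Its critical value is $\frac12x_0\cdot x_0-u\cdot x_0=\varphi_0$. So $\varphi_0\in\Sigma$, and Lemma~\ref{L:half} applies.
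\end{proof}

\subsection{Proof of Theorem~\ref{Th:every}}
(1) Apply Proposition~\ref{P:push} to the $c$-line over the Puiseux field. It shows that $R(c+\Phi_{f+\varepsilon g,u})$ equals $\prod_z(c+\varphi)$ times a nonzero factor independent of $c$. Taking lowest terms in $\varepsilon$, we see that $p(g;c,u)$ is a $\KK^\times$-multiple of the product of the $c+\varphi_0$ over all bounded branches.

The regular branches thus give distinct simple roots of $p(g;c,u)$, and by (G2) these are simple roots of $p_f$. Conversely, let $-\varphi_0$ be a simple root of $p_f$. By (G2), exactly one bounded branch has the limit value $\varphi_0$. This branch is fixed by every automorphism of the Puiseux field over $\KK((\varepsilon))$, so $x$ is a power series in $\varepsilon$. Then $\val(x-x_0)\ge1$, and the branch is regular by Lemma~\ref{L:half}.

(2) There are $\nu-\EDD(f)$ unbounded or singular branches, and there is no singular branch when $X$ is smooth. Now use Lemmas~\ref{L:sum} and~\ref{L:gamma}.

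(3) A singular point $q$ of a hypersurface gives a solution of~\eqref{Eq:Lagrange} only for $u=q$. So all solutions over $\KK$ are regular, and Lemma~\ref{L:sum} is an equality. It also follows that each unbounded or singular branch has its limit at infinity. By~\eqref{Eq:Euler}, its limit in $Y$ is a degenerate point.

A sum of squares of variables has no singular zero in the torus. So the face of each degenerate point contains the exponent of some monomial $\lambda_jx^a$. We may therefore require in addition that the linear form $\lambda\cdot g$ vanishes at no degenerate point, and that $g$ vanishes at no singular point of $X$. Then~\eqref{Eq:val} is an equality on unbounded and singular branches. By~\eqref{Eq:envelope}, $\gamma(z)=1$ on the former and $\gamma(z)=1-\val(\varphi-\varphi_0)$ on the latter. Hence
\[
 \nu-\EDD(f)\ =\ \ord(f)+\sum_{z\text{ singular}}\val(\varphi-\varphi_0)\,.
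\]

It remains to evaluate the sum over the branches with $x_0=q$, where $q$ is a singular point of the hypersurface. Choose local coordinates $y_1,\dotsc,y_n$ at $q$, with $y_1$ equal to $\frac12x\cdot x-u\cdot x$ minus its value at $q$. Then $y_1=0$ is a general sphere through $q$, and $\mu'(q)$ is finite by Bertini's Theorem. Put $h:=f/g$, and let $P$ be the germ defined by $\partial h/\partial y_2=\dotsb=\partial h/\partial y_n=0$. Multiplication by a unit does not change a Milnor number, so $\mathcal O_P/(y_1)$ has length $\mu'(q)$. In particular, $P$ is a complete intersection curve. No component of $P$ lies in $h=0$, as $y_1$ would be constant along it. Our branches are the points of $P$ with $h=-\varepsilon$. They are simple, and $\varphi-\varphi_0=y_1$ on them. So the sum is the valuation of the norm of $y_1$ under the finite map $h$, which is the length of $\mathcal O_P/(y_1)$.\qed

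\begin{proof}[Proof of Corollary~\ref{C:wall}]
By the discussion of~\eqref{Eq:scale}, for general $c$ and $u$ the polynomial $c+\Phi_{f,u}$ is a rescaling of a general point of $\nabla_\Gamma$, and it lies on no other $\nabla_{\Gamma'}$. So $f$ has exactly one degenerate point. As $\Delta_\Gamma$ is squarefree on $V^\circ$, we have $\ord(f)=m_\Gamma$. Now apply Theorem~\ref{Th:every}(3).

Suppose that $X$ is not smooth, so that $\eta J(q)=0$ for some $q\in X$ and some row vector $\eta\ne0$. Consider the outer face consisting of all $a+\be_{n+j}\in\calB$ with $\eta_jq^a\ne0$. The nonzero coordinates of $(q,\eta)$ give a degenerate point for this face, so it equals $\Gamma$. It contains $\be_{n+j}$ whenever $\eta_j\ne0$.
\end{proof}

\section{Supports that omit the origin}\label{S:origin}

We construct a family of isolated singularities with constant Milnor number $\mu^{(n)}$, in which the Milnor number $\mu^{(n-1)}$ of a general hyperplane section jumps in codimension $r$. That it can jump at all was discovered by Brian\c{c}on and Speder~\cite{BS}.

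We use two known facts. First, let $X\subset\CC^n$ be a hypersurface of degree $\delta$ whose only singular point is $0$. Suppose that its leading form defines a smooth projective hypersurface transverse to $\sum x_i^2=0$. Then $\EDD(f)$ is the sum of the polar degrees of $\overline X$ \cite[Section~6]{DHOST}, and Teissier's formula (see~\cite{Piene}) gives
\begin{equation}\label{Eq:Plucker}
 \EDD(f)\ =\ \delta\sum_{i=0}^{n-1}(\delta-1)^i-\mu^{(n)}-\mu^{(n-1)}\,.
\end{equation}
Second, give the variables positive integer weights $w_i<e$, and take a polynomial whose terms have weight at least $e$. Its Milnor number at $0$ is at least $\prod_i(e/w_i-1)$, with equality if and only if its part of weight $e$ has an isolated critical point. This is the tangent cone criterion for intersection multiplicities~\cite[Section~12.4]{Fulton}, applied to the partial derivatives after replacing each variable by its $w_i$th power.

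\begin{proof}[Proof of Theorem~\ref{Th:origin}]
Take $n=2r+3$ variables: $x_1,\dotsc,x_r$ of weight $1$, then $y_2$ and $y_3$ of weights $2$ and $3$, and $t_0,\dotsc,t_r$ of weight $6$. Let $\CC^\calA$ consist of the polynomials
\[
 f\ =\ F+b\,y_2^7+G\,,\qquad F\ =\ \sum_{j=0}^r\bigl(a_jt_j^2+t_jh_j(x,y)\bigr)\,,
\]
where $a_j,b\in\CC$, the $h_j$ are arbitrary weighted forms of weight $6$, and $G$ is an arbitrary form of ordinary degree $15$ in all $n$ variables. The three summands have weights $12$, $14$, and at least $15$. Define $f^*$ by $b=1$,
\[
 h_0=y_3^2-y_2^3\,,\qquad h_j=x_jy_2y_3-x_j^6\quad(1\le j\le r)\,,
\]
and general choices of the $a_j$ and $G$. Below, an orbit is a nonzero orbit of the weighted scaling action, and $f$ is close to $f^*$. Completing squares with $t_j':=t_j+h_j/(2a_j)$ gives
\begin{equation}\label{Eq:squares}
 F\ =\ \sum_ja_j(t_j')^2-\sum_j\frac{h_j^2}{4a_j}\,.
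\end{equation}
For $f^*$, the curve $C:=\{t=0,\ h_0=\dotsb=h_r=0\}\smallsetminus\{0\}$ consists of $6^r$ orbits, through the points with $y_2=y_3=1$ and $x_j=x_j^6$. Along $C$ we have $y_2\ne0$, and the differentials of the $h_j$ are independent. By Bertini's Theorem and Euler's formula, $C$ is the set of nonzero critical points of $F$. By~\eqref{Eq:squares} and compactness of the unit sphere, these properties persist near $f^*$.\smallskip

\noindent{\bf Step 1 ($\mu^{(n)}$ is constant).}
We claim that there is a fixed ball in which no $f$ near $f^*$ has a critical point other than $0$. Suppose not, and take a sequence $f\to f^*$ with nonzero critical points tending to $0$. Write each point as the weighted scaling of a unit vector $\zeta$ by a factor $\sigma\to0$, and assume that $\zeta$ converges. At $\zeta$ we have
\[
 \nabla F+\sigma^2b\,\nabla(y_2^7)\ =\ O(\sigma^3)\,.
\]
So the limit of $\zeta$ lies on the curve $C$ of $f^*$, where $y_2\ne0$. Near this limit, \eqref{Eq:squares} is a nondegenerate quadratic form in part of a coordinate system, uniformly in $f$. Hence $F(\zeta)=O(\|\nabla F(\zeta)\|^2)=O(\sigma^4)$. But Euler's formula gives $12F+14\sigma^2b\,y_2^7=O(\sigma^3)$ at $\zeta$, a contradiction. This proves the claim, and $\mu^{(n)}$ is constant near $f^*$ by conservation of number.

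As $G$ is general, $f^*$ satisfies the hypotheses of~\eqref{Eq:Plucker} by Bertini's Theorem. By the claim and compactness of $\PP^n$, so does every $f$ near $f^*$.\smallskip

\noindent{\bf Step 2 ($\mu^{(n-1)}$ jumps in codimension $r$).}
Let $S$ be the set of $f$ near $f^*$ for which $C$ meets $\{x=0\}$. Each $h_j(0,y)$ is a linear combination of $y_2^3$ and $y_3^2$, and $f\in S$ if and only if all are multiples of $h_0(0,y)$. Thus $S$ is smooth of codimension $r$ and contains $f^*$.

Restrict $f$ to a general hyperplane through $0$ by eliminating $x_1$. The terms of the result have weight at least $12$. Its part of weight $12$ is $F|_\Lambda$, where $\Lambda$ is the hyperplane defined by a general linear form in $x_1,\dotsc,x_r$ alone. If $f\in S$, then $\Lambda$ contains an orbit of $C$, so the critical point of $F|_\Lambda$ is not isolated.

Suppose that $f\notin S$. Then $\Lambda$ misses $C$, and by Bertini's Theorem $F|_\Lambda$ has no critical point with $x\ne0$. A nonzero critical point with $x=0$ is also critical for $F|_{x=0}$. By~\eqref{Eq:squares}, $F|_{x=0}$ is a nondegenerate quadratic form in $t'$ plus a nonzero weighted form in $y_2,y_3$, so it has finitely many critical orbits. On each of them the vector $\partial F/\partial x$ is nonzero, as $f\notin S$, and it has constant direction. Since $r\ge2$, none of these finitely many directions is normal to a general $\Lambda$. So the critical point of $F|_\Lambda$ is isolated.

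By the second fact above, $\mu^{(n-1)}$ is constant off $S$ and strictly larger on $S$. The theorem now follows from Step~1 and~\eqref{Eq:Plucker}.
\end{proof}

\section{The ED determinant of a rectangular parallelepiped}\label{S:box}

We prove Theorem~\ref{Th:box} by sorting the outer faces. Here $d=n+1$. Let $\Gamma$ be an outer face, and suppose that a linear function $w$ attains its minimum $h<0$ on $\calB$ exactly along $\Gamma$.\smallskip

\noindent{\bf Case 1 (faces that involve the metric).}
Suppose that $2\be_i\in\Gamma$. Then $w_i<0$, so the linear function $b_i-a_ib_d$ vanishes at all other points of $\Gamma$. Hence $x_i\partial_i\Phi_\Gamma-a_i\lambda\partial_\lambda\Phi_\Gamma=2c_{2\be_i}x_i^2$, and $c_{2\be_i}$ vanishes on $\nabla_\Gamma$. So $\Delta_\Gamma$ is constant on $V^\circ$.\smallskip

In the remaining cases, $\Gamma-\be_d$ is a face of $\calA_1$.\smallskip

\noindent{\bf Case 2 (faces in a coordinate hyperplane).}
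Suppose that $b_j=0$ on $\Gamma$ for some $j\le n$, and that $\Delta_\Gamma\ne1$. A general $\Phi\in\nabla_\Gamma$ has a single degenerate point $[y_b]_{b\in\Gamma}$, which depends only on $\Phi_\Gamma$. If $\Phi\in H$, then $s_j$ vanishes at a point of $M$ above it. This point lies in the orbit determined by some $w$ as above. We have $w_j>0$, and the minimum of $w$ on $\calB^j$ is $h+w_j$, attained exactly on $\Gamma+\be_j$. So the vanishing of $s_j$ says that $\sum_{b\in\Gamma}c_{b+\be_j}y_b=0$. This is false, as these coefficients are general and do not occur in $\Phi_\Gamma$. Thus $\nabla_\Gamma\not\subset H$, and $m_\Gamma=0$ by Proposition~\ref{P:criterion}.\smallskip

\noindent{\bf Case 3 (the other faces).}
These are the faces $\Gamma=\{b\in\calB\mid b_d=1,\ b_i=a_i\text{ for }i\in K\}$ with $K\subset[n]$. Here $\Delta_\Gamma=\Delta(f_K)$. As $\Gamma$ lies in no coordinate hyperplane, $m_\Gamma=\mult(\Gamma,\calB)$, and the lattice index is one. Up to translation, the quotient map is
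\[
 \pi(b)\ =\ (t,y)\ =\ \bigl(1-b_d\,,\ (a_ib_d-b_i)_{i\in K}\bigr)\,.
\]
If $K=\emptyset$, then $\pi(\calB)=\{0,1\}$ and $m_\Gamma=1$.

Let $K\ne\emptyset$. The set $\pi(\calB\smallsetminus\Gamma)$ contains the points $(0,\be_i)$ and $(1,-2\be_i)$ for $i\in K$, and each of its points is a nonempty sum of these. They lie on the hyperplane $3t+\sum_iy_i=1$. So $m_\Gamma$ is the volume of a pyramid of lattice height one over their convex hull. That hull is the Cayley polytope of $Q$ and $-2Q$, where $Q$ is a unimodular simplex of dimension $s:=|K|-1$. The mixed volume of $s-j$ copies of $Q$ and $j$ copies of $-Q$ is $\binom sj$. Therefore
\[
 m_\Gamma\ =\ \sum_{j=0}^s\MV(\underbrace{Q,\dotsc,Q}_{s-j},\underbrace{-2Q,\dotsc,-2Q}_{j})\ =\ \sum_{j=0}^s\binom sj2^j\ =\ 3^{|K|-1}\,.
\]
Together, the three cases prove Theorem~\ref{Th:box}.\qed

\end{document}
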